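\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\id}[1]{\mathfrak{#1}}

\begin{document}

\title{On the equation $x^2+dy^6=z^p$ for every square-free $d\ge1$ and almost every $p$}
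\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every square-free $d\ge 1$, the equations $x^2+dy^6=z^p$ and $x^4+dy^2=z^p$ have no non-trivial primitive solution for a set of primes $p$ of density one. We obtain similar results for $x^p+y^p=Cz^2$ and $x^p+y^p=Cz^3$, for every $C\neq0$. No space of modular forms is computed. We show instead that Kraus's test discards a newform for almost all exponents, unless the form comes from a fibre of the Frey family of a very special shape. The proof uses two recent analytic results: a bilinear estimate for shifted primes, and a zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\section*{Introduction}

The modular method reduces a generalized Fermat equation with a varying prime exponent $p$ to the task of discarding finitely many newforms. When one of them resists, the usual remedy is the symplectic argument, which only works for $p$ in certain congruence classes. This article gives a way of discarding such forms for a set of exponents of density one. The guiding example is
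\begin{equation}\label{eq:main}
x^2+dy^6=z^p .
\end{equation}

\begin{defi}
We say that an integral solution $(x,y,z)$ is \emph{primitive} when its entries have no common prime factor, and \emph{non-trivial} when none of them vanishes. A property holds for \emph{almost all} primes when it fails for only $o(X/\log X)$ primes up to $X$. Densities are always relative to the set of primes.
\end{defi}

Equation \eqref{eq:main} was solved for $d=1$ by Bennett and Chen \cite{BC}, and for $d=3$ by Koutsianas \cite{Kou}. For the same values of $d$ and large $p$, its companion $x^4+dy^2=z^p$ was solved by Ellenberg \cite{Ell} and by Dieulefait and Jim\'enez Urroz \cite{DJ}. Pacetti and Villagra Torcomian \cite{PT} set up the method for general $d$. With Golfieri, they applied it in \cite{GPV} to \eqref{eq:main} with $d\le 20$. They treat all large $p$ for $d=5,13,19$, and some congruence classes of $p$ for $d=7,11,15$. The values $d=10,14,17$ were beyond their computations. In \cite{GPV2} the same authors treat large $p$ for certain families of $d$, by proving that no elliptic curve obstructs the method. In general such curves do exist: the identity $181^2+7=2^{15}$ gives one for $d=7$. Our main result allows every square-free $d\ge1$.

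\begin{thmA}
Let $d\ge1$ be square-free. For almost all primes $p$, neither $x^2+dy^6=z^p$ nor $x^4+dy^2=z^p$ has a non-trivial primitive solution.
\end{thmA}

The method also applies to the signatures $(p,p,2)$ and $(p,p,3)$. These were treated without coefficients by Darmon and Merel \cite{DM}, and for various special coefficients in \cite{BS,BVY}.

\begin{thmB}
Let $r\in\{2,3\}$ and let $A,B,C$ be non-zero integers. Suppose that $A=\pm B$, or that $r\nmid v_q(C)$ for some prime $q\nmid 6AB(A^2-B^2)$. Then for almost all primes $p$, the equation
\[
Ax^p+By^p=Cz^r
\]
has no integral solution with $\gcd(x,y)=1$ and $|xy|>1$.
\end{thmB}

For given $A$ and $B$ this covers all but finitely many $r$-th-power-free $C$, and for $A=B=1$ it covers every $C$.

Here is the idea. The $j$-invariant of a Frey curve for \eqref{eq:main} is a fixed rational function of
\[
t=\frac{x-y^3\sqrt{-d}}{x+y^3\sqrt{-d}},
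\]
and $t$ is essentially a $p$-th power times one of finitely many constants. If $\ell=kp+1$ is a prime that splits in $\Q(\sqrt{-d})$, this leaves only $O(k)$ possibilities for $t$ modulo $\ell$. A newform is discarded when its $\ell$-th coefficient matches none of them. This test is due to Kraus \cite{Kra}, and it is normally run by computer, one exponent at a time. We count its failures over all exponents at once, as Adleman and Heath-Brown \cite{AH} did for Sophie Germain's criterion. Three problems arise.

\vspace{5pt}
\noindent{\bf Problem 1:} Are there enough primes $\ell=kp+1$ with $k$ below a tiny power of $p$?
\vspace{5pt}

We deduce that there are from the bilinear estimate of \cite{OA}. In \cite{OA}, and also in \cite{HLWW}, that estimate is supplemented by a second correlation estimate. We use a martingale argument instead, which allows $p$ to range over an arbitrary set of positive upper density.

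\vspace{5pt}
\noindent{\bf Problem 2:} Why should the test succeed at one of these primes?
\vspace{5pt}

A failure at $\ell$ is a coincidence of Frobenius traces between the newform and one of a few elliptic curves of bounded height and large degree. We bound the number of coincidences using the isogeny theorem and the zero-free half-plane of \cite{Liu}.

\vspace{5pt}
\noindent{\bf Problem 3:} What can be done with a newform attached to one of those curves?
\vspace{5pt}

Such a form passes the test at every $\ell$. We exclude it by Elkies' theory of $\Q$-curves when $z$ is odd, and by looking at the prime $2$ when $z$ is even.

\begin{remark}
The two analytic inputs are stated below as Theorems~\ref{thm:typeII} and~\ref{thm:zero}. Both come from 2026 preprints, and we use them without reproving them. The second also follows from the Riemann hypothesis for Dedekind zeta functions. We do not prove that the exceptional sets of primes in Theorems A and B are finite, although this is expected, and our argument does not decide any individual exponent.
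\end{remark}

Section~\ref{sec:primes} solves Problem 1. Section~\ref{sec:test} solves Problem 2 and contains the general elimination criterion, Theorem~\ref{thm:test}. Section~\ref{sec:frey} collects the facts on Frey curves needed for Problem 3, and the last section treats the equations.

\section{A supply of auxiliary primes}\label{sec:primes}

The goal of this section is the following statement.

\begin{prop}\label{prop:primes}
Let $\cP$ be a set of primes of positive upper density, $M$ an even positive integer, $q_0\nmid M$ a prime, and $0<\theta<1/10$. Along a sequence $X\to\infty$, there are $\gg X/(\log X)^2$ primes $\ell\in(X,2X]$ of the form
\[
\ell=kp+1,\qquad p\in\cP,\quad k\le X^\theta,\quad M\mid k,\quad q_0\nmid k.
\]
\end{prop}

\subsection{The bilinear estimate}
Write $L=\log X$, $W=\exp(L^{0.24})$ and $V(z)=\prod_{q\le z}(1-1/q)$, where $q$ always denotes a prime. Let $P^-(n)$ be the least prime factor of $n$, with $P^-(1)=\infty$. Call $n$ \emph{rough} if $P^-(n)>W$, and put
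\[
\nu(n)=\frac{1_{n\text{ rough}}}{V(W)},\qquad \lambda(n)=\Lambda(n)1_{n\text{ rough}}.
\]
Then $\nu*\lambda=\nu\log$. By induction, a convolution of $j$ of these two functions, at most one of which is $\nu$, is $O_j(L^j)$ on integers up to $3X$.

Fix $0.1<a_1<\dots<a_R<0.2$, and let $\mathcal Q_i$ be the set of primes in $[\exp(L^{a_i}),\exp(2L^{a_i})]$. We call the primes in these sets \emph{marked}. Let $\omega_i(n)$ be the number of primes of $\mathcal Q_i$ dividing $n$, let $V_i=\sum_{q\in\mathcal Q_i}1/q=\log2+o(1)$, and define the weight
\[
\cW(n)=\prod_{i=1}^R\frac{\omega_i(n)\,2^{1-\omega_i(n)}}{V_i}.
\]
It is non-negative and bounded in terms of $R$. The next result is \cite[Theorem 3.1]{OA}, with damping parameter $1/2$ and no archimedean twist.

\begin{thm}[OpenAI]\label{thm:typeII}
Fix $\delta,C,D>0$, and let $R$ be large enough in terms of them. Let $H,H'\ge X^\delta$ with $HH'\asymp X$, and let $I\subset[H,2H]$ be an interval. Let $\beta_n$ be supported on the rough integers of $[H',2H']$, with $|\beta_n|\le L^C$. Let $\Phi$ satisfy $|\Phi|\le1$ and $\Phi(qn)=\Phi(n)$ for every marked prime $q$. Then
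\[
\sum_{m\in I}\sum_n\Bigl(1_{m\text{ prime}}-\frac{\nu(m)}{\log m}\Bigr)\beta_n\,\Phi(mn-1)\,\cW(mn-1)\ll XL^{-D},
\]
with a constant depending only on the fixed parameters.
\end{thm}

\subsection{Sieve estimates}
Put $\cP_X=\cP\cap(2X^{1-\theta},4X^{1-\theta}]$. By hypothesis, we may restrict $X$ to a sequence along which $\sum_{p\in\cP_X}1/p\gg1/L$. Let $\Phi$ be the indicator function of the integers that are divisible by $M$ and by some $p\in\cP_X$, but not by $q_0$. It is admissible in Theorem~\ref{thm:typeII} for large $X$. Define
\[
a(n)=1_{X<n\le2X}\,\Phi(n-1)\,\cW(n-1).
\]
If $a(n)\ne0$, then $n-1=kp$ for a unique $p\in\cP_X$. In this case $X^\theta/5\le k\le X^\theta$ and $a(n)=\cW(k)$.

Below, $e$ runs over the integers composed of marked primes. Rankin's trick with exponent $L^{-0.2}$ gives
\begin{equation}\label{eq:rankin}
\sum_{e>X^{\theta/2}}\frac1e\ll_R\exp(-\sqrt L).
\end{equation}
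Put
\[
\Pi=\prod_{q\text{ marked}}\Bigl(1-\frac1q\Bigr),\qquad
\id w=\Pi\sum_{e\le X^{\theta/2}}\frac{\cW(e)}e,\qquad
\cA=\frac{q_0-2}{(q_0-1)\varphi(M)}\,X\,\id w\sum_{p\in\cP_X}\frac1p .
\]
The products of one prime from each $\mathcal Q_i$ show that $\id w\ge\Pi\gg_R1$. Also $\cA\gg X\id w/L$, with a constant independent of the weight. In what follows, $o(1)$ refers to $X\to\infty$ with $R$ and the $a_i$ fixed.

\begin{lemma}\label{lem:sieve}
The following estimates hold.
\begin{enumerate}
\item Let $W\le z\le X^{\theta/100}$ and $s=\theta L/(4\log z)$. Then, with an absolute $O$-constant,
\[
\sum_{P^-(n)>z}a(n)=\bigl(1+O(\exp(-s))+o(1)\bigr)V(z)\cA .
\]
\item Fix $\delta,C>0$ and $w\in\{\lambda,\nu\}$. Let $0\le\beta_n\le L^C$ be supported on rough $n\le X^{1-\delta}$. Then
\[
\sum_{m,n}w(m)\beta_n\,a(mn)\le C_0\,\cA\sum_n\frac{\beta_n}n+o(\cA),
\]
where $C_0$ does not depend on $\delta$, $C$ or the weight.
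\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $n=Mepk'+1$, where $k'$ has no marked prime factor. By \eqref{eq:rankin} we may assume $e\le X^{\theta/2}$. For fixed $e$ and $p$, the weight equals $\cW(e)$, and $k'$ runs over an interval of length $X/(Mep)\gg X^{\theta/2}$. For each $q\le z$ we must remove the class $k'\equiv0$ if $q$ is marked or equals $q_0$, and the class with $q\mid n$ if $q\nmid Me$. This is a sieve of dimension at most two. Since marked primes exceed $\exp(L^{0.1})$, the product of its local densities is
\[
(1+o(1))\,\frac{M}{\varphi(M)}\,\frac{q_0-2}{q_0-1}\,\Pi\,V(z),
\]
uniformly in $e$ and $p$. Apply the fundamental lemma \cite[Lemma 6.3]{IK} with level $X^{\theta/4}$, and sum over $e$ and $p$.

(2) Put $Y=X\sum_n\beta_n/n$. For every $D$ we have
\begin{equation}\label{eq:BV}
\sum_{f\le X^{1/3}}\Bigl|\sum_{\substack{X<mn\le2X\\ mn\equiv1\ (f)}}w(m)\beta_n-\frac Y{\varphi(f)}\Bigr|\ll XL^{-D}.
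\end{equation}
For the terms with $n\le X^{1/4}$, fix $n$ and use the Bombieri--Vinogradov theorem if $w=\lambda$, or the fundamental lemma if $w=\nu$. In the other terms both variables exceed a fixed power of $X$, and $w$ satisfies the Siegel--Walfisz condition. The bilinear Bombieri--Vinogradov theorem \cite[Theorem 17.4]{IK} therefore applies, after the usual subdivision into short ranges. The condition $(mn,f)=1$ can be dropped from the main terms at a cost $XL^{O(1)}/W$, because $mn$ is rough.

Fix an even $k\in[X^\theta/5,X^\theta]$ and consider the integers $(mn-1)/k$, with weights $w(m)\beta_n$. The expected mass of the multiples of $f$ is $Y/\varphi(kf)$. An upper bound sieve of level $X^{1/5}$ bounds the mass of the primes by $O(Y/(\varphi(k)L))$, with an absolute constant, plus remainders. When we sum over $k$, each modulus occurs at most as often as it has divisors. Hence the remainders contribute $o(\cA)$, by \eqref{eq:BV} and the Cauchy--Schwarz inequality.

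It remains to see that $\sum_k\cW(k)/\varphi(k)\ll\id w$ with an absolute constant, for large $X$. Write $k=ek'$ with $k'$ free of marked primes, and use \eqref{eq:rankin} for $e>X^{\theta/2}$. For the other $e$ we have $e/\varphi(e)=1+o(1)$, and the standard upper bound for sums of non-negative multiplicative functions gives $\sum_{k'\le X^\theta/e}k'/\varphi(k')\ll\Pi X^\theta/e$. The claim follows, since $k\ge X^\theta/5$.
\end{proof}

\subsection{From products to primes}
As in Bombieri's asymptotic sieve, we record how $a(n)$ is distributed according to the sizes of the factors of $n$. For $j\ge1$ and $0\le i\le j$, define a measure on $[0,2]^j$ by
\[
\mu_{j,i}(\phi)=\frac1{\cA L^{j-1}}\sum_{n_1,\dots,n_j}w_1(n_1)\cdots w_j(n_j)\,a(n_1\cdots n_j)\,\phi\Bigl(\frac{\log n_1}L,\dots,\frac{\log n_j}L\Bigr).
\]
Here $w_h=\lambda$ for $h\ne i$, and $w_i=\nu$ if $i\ge1$. Weak limits of these measures are supported on the simplex $\Delta_j=\{u_h\ge0,\ \sum u_h=1\}$. Let $du$ be Lebesgue measure in any $j-1$ of its coordinates.

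\begin{proof}[Proof of Proposition~\ref{prop:primes}]
\emph{Step 1: the measures have bounded mass, and every weak limit is at most $C_0\,du$.} Let $\phi\ge0$ be a continuous function of $j-1$ of the coordinates, vanishing when their sum exceeds $1-1/(2j)$. Then $\cA L^{j-1}\mu_{j,i}(\phi)$ is a sum of the kind in Lemma~\ref{lem:sieve}(2). For $w\in\{\lambda,\nu\}$ and $u>0$ we have $\sum_{n\le X^u}w(n)/n\sim uL$. Hence $\sum\beta_n/n=L^{j-1}(\int_{\Delta_j}\phi\,du+o(1))$, and so $\limsup\mu_{j,i}(\phi)\le C_0\int_{\Delta_j}\phi\,du$. At each point of the support some coordinate is at least $1/j$, so a partition of unity proves the claim.

\emph{Step 2: given $N$, the weight can be chosen so that the limits of $\mu_{j,i}$ and $\mu_{j,0}$ agree on the region where all $u_h>1/N$, for $2\le j\le N$.} Take $R$ as in Theorem~\ref{thm:typeII} with $\delta=1/(2N)$, $C=N$ and $D=N+8$. Let $i\ge1$, and let $\phi$ be continuous and compactly supported in that region, with $|\phi|\le1$. View $\phi$ as a function of $(u_h)_{h\ne i}$. Then
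\[
\cA L^{j-1}\bigl(\mu_{j,0}(\phi)-\mu_{j,i}(\phi)\bigr)=\sum_{m,n}\bigl(\lambda(m)-\nu(m)\bigr)\beta_n\,a(mn),
\]
where $|\beta_n|\le L^N$ and $\beta$ is supported on rough $n\in[X^{1/N},X^{1-1/N}]$.

Cut the range of $n$ into $O(L^{N+4})$ intervals $(H',H'(1+L^{-N-3})]$. In each one, replace the condition $X<mn\le2X$ by $X/H'<m\le2X/H'$. This only affects products within $O(XL^{-N-3})$ of $X$ or $2X$, so it costs $O(XL^{-3})$. Proper prime powers $m$ are negligible. After removing a factor $\log m$ by partial summation, Theorem~\ref{thm:typeII} bounds what is left by $O(XL^{-3})$. Both errors are $o(\cA)$.

\emph{Step 3: the limiting densities are constant.} For each $N$, take the weight of Step 2, and pass to a subsequence of $X$ along which all the $\mu_{j,i}$ converge, say to $\mu^N_{j,i}$. Then pass to a subsequence of $N$ along which these converge, say to $\mu^\infty_{j,i}$. Recall that $C_0$ is independent of the weight. By Steps 1 and 2, for $j\ge2$ we have $\mu^\infty_{j,i}=b_j\,du$, where $0\le b_j\le C_0$ and $b_j$ does not depend on $i$. Let $b_1$ be the mass of $\mu^\infty_{1,1}$. Lemma~\ref{lem:sieve}(1) with $z=W$ gives $b_1=1$.

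Let $1\le i\le j$. The identity $\nu*\lambda=\nu\log$ says that adding the coordinates $i$ and $i+1$ pushes $\mu_{j+1,i}$ forward to $u_i\,\mu_{j,i}$. Hence, almost everywhere,
\begin{equation}\label{eq:harmonic}
\int_0^{u_i}b_{j+1}(u_1,\dots,u_{i-1},v,u_i-v,u_{i+1},\dots,u_j)\,dv=u_i\,b_j(u_1,\dots,u_j).
\end{equation}
Let $U_1,U_2,\dots$ be independent uniform points of $[0,1]$. The first $n$ of them cut $[0,1]$ into $n+1$ intervals. Let $Z_n$ be the value of $b_{n+1}$ at the lengths of these intervals, read from left to right. Summing \eqref{eq:harmonic} over $i$ shows that $(Z_n)_{n\ge0}$ is a martingale. It is bounded, so it converges almost surely and in mean. As $Z_n$ is symmetric in $U_1,\dots,U_n$, the limit is invariant under finite permutations of the $U_i$. By the Hewitt--Savage zero-one law the limit is constant. Thus $Z_n=Z_0=1$ almost surely, that is, $b_j=1$ almost everywhere for every $j$.

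\emph{Step 4: conclusion.} Fix a small $\eta>0$, and sort the integers with $P^-(n)>X^\eta$ by their number of prime factors. Repeated factors and proper prime powers are negligible, so
\[
\frac L{\cA}\sum_{P^-(n)>X^\eta}a(n)=\sum_{j\le1/\eta}\frac1{j!}\int_{u_1,\dots,u_j>\eta}\frac{d\mu_{j,0}}{u_1\cdots u_j}+o(1).
\]
Let $b$ be the mass of $\mu^\infty_{1,0}$, and let $\gamma_0$ be Euler's constant. Taking both limits and using Lemma~\ref{lem:sieve}(1), we get
\[
b+\sum_{2\le j\le1/\eta}\frac1{j!}\int_{u_1,\dots,u_j>\eta}\frac{du}{u_1\cdots u_j}=\frac{\exp(-\gamma_0)}\eta\Bigl(1+O\bigl(\exp(-\theta/(4\eta))\bigr)\Bigr).
\]
Now replace $a(n)$ by the indicator function of $(X,2X]$. The prime number theorem and the fundamental lemma give the same formula with $1$ in place of $b$. Subtracting and letting $\eta\to0$ gives $b=1$.

So for some fixed $N$, we have $\sum\lambda(n)a(n)\ge\cA/2\gg X/L$ along a sequence of $X$. Since $a$ is bounded, the proposition follows.
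\end{proof}

\section{A test that eliminates forms for almost all exponents}\label{sec:test}

Throughout this section we fix the following data:
\begin{itemize}
\item a field $K$ of degree at most two over $\Q$, an element $\gamma\in K^\times$ and an integer $h\ge1$;
\item a Laurent polynomial $J\in\Z[T,T^{-1}]$ with poles at both $0$ and $\infty$;
\item a newform $g$ of weight two and Nebentypus $\varepsilon$, without complex multiplication (CM).
\end{itemize}
Implied constants may depend on them. Let $A_g$ be the abelian variety attached to $g$. Over $\Qb$ it is isogenous to a power of a simple variety without CM \cite[\S5]{Rib04}.

We say that an elliptic curve $E/K$ is \emph{congruent to a newform $f$ modulo $p$} if $\bar\rho_{E,p}\otimes\overline\F_p$ is a twist of $\bar\rho_{f,\id p}|_{G_K}$ for some prime $\id p\mid p$.

\subsection{Coincidences of traces}
The next result is contained in \cite[Theorem 17.1]{Liu}, which extends \cite{OA2} to all number fields.

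\begin{thm}[Liu]\label{thm:zero}
There is an absolute constant $\sigma_0<1$ such that no Dedekind zeta function has a zero with real part greater than $\sigma_0$.
\end{thm}

Let $F'/F$ be a Galois extension of number fields with group $G$, and let $S\subset G$ be stable under conjugation. Write $n_{F'}$ and $d_{F'}$ for the degree and the absolute discriminant of $F'$. We use the explicit formula of Lagarias and Odlyzko \cite[Theorem 7.1]{LO}, truncated at height $X$. The zeros that occur in it are non-trivial zeros of $\zeta_{F'}$, so their real parts lie in $[1-\sigma_0,\sigma_0]$. Each unit interval of heights contains $O(\log d_{F'}+n_{F'}\log X)$ of them. Summing over the conjugacy classes in $S$, we get
\begin{equation}\label{eq:cheb}
\#\{\id L\text{ unramified}: N\id L\le2X,\ \Frob_{\id L}\in S\}\ll\frac{|S|}{|G|}X+|G|\,X^{\sigma_0}(\log X)^2(n_{F'}+\log d_{F'}),
\end{equation}
with an absolute constant.

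Let $\tau\in\Qb$ satisfy $\tau^{hk}=\gamma^k$ for some $k\ge1$, and put $F=K(\tau)$. Then $[F:\Q]\ll k$, and the height of $j=J(\tau)$ is bounded independently of $k$ and $\tau$. Choose a curve $E_\tau/F$ with invariant $j$ that has good reduction wherever $6$, $j$ and $j-1728$ are units. If $j\in\{0,1728\}$, take instead a fixed curve over $\Q$. By the height bound, the rational primes $q$ lying below bad primes of $E_\tau$ satisfy $\sum\log q\ll k$.

The following count combines Serre's approach to the Lang--Trotter problem \cite{Ser} with an argument of Masser and W\"ustholz \cite{MW}.

\begin{prop}\label{prop:count}
There is $\theta\in(0,1/10)$ such that each of the following sets contains $O(X^{1-3\theta})$ primes $\ell\le2X$.
\begin{enumerate}
\item The set of $\ell$ with $a_\ell(g)=\pm2$.
\item For $k\le X^\theta$ and $\tau$ as above with $\Hom_{\Qb}(E_\tau,A_g)=0$, the set of $\ell$ lying below a degree one prime $\id L$ of $F$ at which either $E_\tau$ has bad reduction or
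\[
\tr\rho_g(\Frob_\ell^{12})=\tr\rho_{E_\tau}(\Frob_{\id L}^{12}).
\]
\end{enumerate}
The bound is uniform in $k$ and $\tau$.
\end{prop}

\begin{proof}
The stable Faltings height of $E_\tau\times A_g$ is bounded. By \cite[Th\'eor\`eme 1.4]{GR}, there is $\kappa$, depending only on $\dim A_g$, with the following property. Any variety isogenous to $E_\tau\times A_g$ over a number field $F_1\supset F$ has an isogeny to $E_\tau\times A_g$ of degree $O([F_1:\Q]^\kappa)$.

Put $\eta=(1-\sigma_0)/20$ and take $\theta<\min(\eta/3,\eta/\kappa)$. Choose a prime $m\in[X^\eta,2X^\eta]$ that splits completely in the coefficient field of $g$. A prime above $m$ gives a representation $\rho_1:G_\Q\to\GL_2(\F_m)$ attached to $g$, which is a direct summand of $A_g[m]$. For large $X$ its image contains $\SL_2(\F_m)$, by \cite{Rib85}. The same holds on $G_F$, because $F$ lies in a solvable extension of $\Q$.

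We prove (2). Let $\rho_2$ be the action of $G_F$ on $E_\tau[m]$, and let $G$ be the image of $G_F$ under $(\rho_1,\rho_2)$. We claim that $G\supset\SL_2(\F_m)\times\{1\}$.

Suppose not. Then the normal subgroup $\rho_1(\ker\rho_2)$ of $\rho_1(G_F)$ consists of scalars, so the projective image of $\rho_1$ is a quotient of $\rho_2(G_F)$. This forces $\rho_2(G_F)\supset\SL_2(\F_m)$, and the quotient map identifies the two projective images. Since $\mathrm{Aut}(\PSL_2(\F_m))=\PGL_2(\F_m)$, we get $\rho_1\simeq\rho_2\otimes\chi$ on $G_F$. Taking determinants gives $\chi^2=\varepsilon$. Hence $E_\tau[m]$ embeds in $A_g[m]$ over a field $F_1$ of degree $O(k)$.

Let $\Gamma$ be the graph of this embedding. There is an isogeny $(E_\tau\times A_g)/\Gamma\to E_\tau\times A_g$ of degree $O(X^{\kappa\theta})$, which is less than $m$ for large $X$. Composing it with the quotient map, we get an endomorphism of $E_\tau\times A_g$ whose kernel on the $m$-torsion is exactly $\Gamma$. But every endomorphism respects the two factors, and $\Gamma$ is not a product of subgroups of the factors. This proves the claim.

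The trace of the twelfth power of a $2\times2$ matrix of given determinant is a monic polynomial of degree $12$ in its trace. So in each coset of $\SL_2(\F_m)\times\{1\}$, a proportion $O(1/m)$ of the pairs $(g_1,g_2)$ satisfy $\tr g_1^{12}=\tr g_2^{12}$. Let $F'/F$ be the extension cut out by $(\rho_1,\rho_2)$. We have $|G|\le m^8$ and $n_{F'}\ll km^8$. By \cite[\S1.4]{Ser},
\[
\log d_{F'}\ll n_{F'}\Bigl(\log n_{F'}+\sum_{q\text{ ramified}}\log q\Bigr)+|G|\log d_F\ll k^2m^8\log X,
\]
where $\log d_F\ll k\log(2k)$ because $\tau$ is a root of $T^{hk}-\gamma^k$. The ramified and bad primes number $O(k+\log X)$. By \eqref{eq:cheb}, the others number
\[
O\bigl(X^{1-\eta}+X^{\sigma_0+16\eta+2\theta}(\log X)^3\bigr)=O(X^{1-3\theta}).
\]
Part (1) follows in the same way, using $\rho_1$ alone over $\Q$.
\end{proof}

\subsection{The criterion}
We can now describe the forms that survive Kraus's test. If $K=\Q$, every prime is counted as split.

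\begin{thm}\label{thm:test}
Let $N\ge1$, and let $\cP$ be a set of primes of positive upper density. Suppose that for each $p\in\cP$ there are $t_p\in K^\times$ and an elliptic curve $E^{(p)}/K$ such that:
\begin{enumerate}[(i)]
\item $t_p^h\in\gamma\,(K^\times)^p$;
\item $j(E^{(p)})=J(t_p)$, and $E^{(p)}$ is semistable at the primes not dividing $N$;
\item $E^{(p)}$ is congruent to $g$ modulo $p$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(a)]
\item For all but finitely many primes $q$ split in $K$, the number $a_q(g)^2/\varepsilon(q)$ is the square of an integer.
\item There is $\tau\in\Qb$ such that $\tau^h/\gamma$ is a root of unity, and $A_g$ is isogenous over $\Qb$ to a power of the elliptic curve with invariant $J(\tau)$.
\end{enumerate}
If $K=\Q$ and $\varepsilon=1$, the root of unity can be taken of order prime to any given odd prime $q_0$.
\end{thm}

\begin{proof}
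Let $q$ be a split prime dividing neither $N$ nor the level of $g$, and let $\id q\mid q$. Put $b=a_{\id q}(E^{(p)})$ if the reduction at $\id q$ is good, and $b=q+1$ otherwise. The function $\tr^2/\det$ is unchanged by twisting, so for $p\ne q$ we have
\begin{equation}\label{eq:cong}
a_q(g)^2/\varepsilon(q)\equiv b^2\pmod{\id p}.
\end{equation}
For fixed $q$, some value of $b$ occurs for infinitely many $p$. This proves (a).

Let $M$ be twice the product of the conductors of $K$ and $\varepsilon$, and fix a prime $q_0\nmid M$. Suppose that $\Hom_{\Qb}(E_\tau,A_g)=0$ whenever $\tau^h/\gamma$ is a root of unity of order prime to $q_0$. It is enough to derive a contradiction. Take $\theta$ from Proposition~\ref{prop:count}, and let $\ell=kp+1$ be one of the primes given by Proposition~\ref{prop:primes}, with $X$ large. Then $\ell$ splits in $K$ and $\varepsilon(\ell)=1$, so $a_\ell(g)\in\Z$ by (a). Moreover $p>4\sqrt\ell$. Fix a prime $\id l\mid\ell$ of $K$.

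If $E^{(p)}$ has multiplicative reduction at $\id l$, then \eqref{eq:cong} gives $a_\ell(g)\equiv\pm2\pmod p$. Since $|a_\ell(g)|\le2\sqrt\ell$, we get $a_\ell(g)=\pm2$.

If the reduction is good, the same argument gives $a_\ell(g)=\pm a_{\id l}(E^{(p)})$. In this case $J(t_p)$ is integral at $\id l$, so $t_p$ is a unit there, because $J$ has poles at $0$ and $\infty$ and $\ell$ is large. By (i), the reduction of $t_p$ is a root of $T^{hk}-\gamma^k$, which is separable modulo $\id l$. By Hensel's lemma, there are a root $\tau$ of this polynomial and a degree one prime $\id L\mid\id l$ of $K(\tau)$ with $t_p\equiv\tau\pmod{\id L}$. Unless $E_\tau$ has bad reduction at $\id L$, the reductions of $E^{(p)}$ and $E_\tau$ have the same $j$-invariant, so they become isomorphic over $\F_{\ell^{12}}$. In either case $\ell$ belongs to the set attached to $\tau$ in Proposition~\ref{prop:count}(2).

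There are at most $hX^{2\theta}$ pairs $(k,\tau)$. So there are only $O(X^{1-\theta})$ possibilities for $\ell$, contrary to Proposition~\ref{prop:primes}.
\end{proof}

\begin{remark}\label{rem:proj}
Suppose that $A_g$ is isogenous over $\Qb$ to a power of an elliptic curve $E$. Then $E$ has no CM, and for each $\sigma\in G_\Q$ there is an isogeny $\mu_\sigma:{}^\sigma E\to E$. The maps $\mu_\sigma\circ\sigma$ define a projective representation of $G_\Q$ on the rational Tate module $V_m(E)$. It agrees with the projectivization of $\rho_{g,\id m}$, for $\id m\mid m$, on an open normal subgroup. The image of that subgroup has trivial centralizer in $\PGL_2$, so the two agree on all of $G_\Q$.
\end{remark}

\section{Frey curves with an isogeny of degree two or three}\label{sec:frey}

Let $r\in\{2,3\}$. To a relation $\alpha+\beta=cw^r$ with $c\alpha\beta\ne0$ we attach the parameter $t=-\alpha/\beta$ and the usual Frey curve $E$:
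\begin{equation}\label{eq:frey}
\begin{array}{llll}
r=2:& Y^2=X^3+2cwX^2+c\alpha X,&\Delta=2^6c^3\alpha^2\beta,& c_4=16c(\alpha+4\beta),\\[2pt]
r=3:& Y^2+3cwXY+c^2\alpha Y=X^3,&\Delta=3^3c^8\alpha^3\beta,& c_4=9c^3w(\alpha+9\beta).
\end{array}
\end{equation}
Its $j$-invariant is $J_r(t)$, where
\[
J_2(T)=\frac{64(4-T)^3}{T^2},\qquad J_3(T)=-\frac{27(T-1)(T-9)^3}{T^3}.
\]
For a non-archimedean valuation $v$, these formulas give
\begin{equation}\label{eq:integral}
v(J_r(t))<0\iff|v(t)|>\frac6{r-1}\,v(r).
\end{equation}
The values $t=\pm1$ give the CM invariants $1728$ and $8000$ for $r=2$, and $0$ and $54000$ for $r=3$.

The point $(0,0)$ generates a subgroup $H$ of order $r$, and $t$ is a coordinate over $\Q$ for the pair $(E,H)$ on $X_0(r)$. The quotient $E/H$ is the twist by $-r$ of the curve obtained by exchanging $\alpha$ and $\beta$, so its parameter is $1/t$. Let $\psi:E\to E/H$ be the quotient map, and let $\omega\ne0$ be an invariant differential on $E/H$. V\'elu's formulas give
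\begin{equation}\label{eq:unit}
\Delta(E,\psi^*\omega)/\Delta(E/H,\omega)=r^{-6}(-t)^{r-1}.
\end{equation}

The next two lemmas are our tools for Problem 3.

\begin{lemma}\label{lem:inertia}
Let $f$ be a newform of weight two such that $A_f$ has potentially good reduction at $q$, and let $\id q\mid q$ be a prime of $K$. For large $p$, no curve $E/K$ with $v_{\id q}(j(E))$ negative and prime to $p$ is congruent to $f$ modulo $p$.
\end{lemma}

\begin{proof}
For $p\neq q$, inertia at $q$ acts on $T_p(A_f)$ through a fixed finite group. By the theory of the Tate curve, the image of inertia on $E[p]$ has order divisible by $p$, and twisting does not change this.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $K$ be $\Q$ or an imaginary quadratic field, and let $g$ be a newform of weight two without CM satisfying Theorem~\ref{thm:test}(a). Suppose that $A_g$ is isogenous over $\Qb$ to a power of the curve with invariant $J_r(\zeta)$, for a root of unity $\zeta$. Then $K=\Q(\sqrt{-1})$ or $K=\Q(\sqrt{-3})$.
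\end{lemma}

\begin{proof}
Let $(E,H)$ be the pair with parameter $\zeta$. With the notation of Remark~\ref{rem:proj}, let $\delta:G_\Q\to\Q^\times/(\Q^\times)^2$ be the character $\sigma\mapsto\deg\mu_\sigma$. Let $\sigma$ be a Frobenius element at a large prime $q$. Comparing $\tr^2/\det$ on $V_m(E)$, for any prime $m\ne q$, gives
\[
a_q(g)^2/\varepsilon(q)=\tr(\mu_\sigma\circ\sigma)^2/\deg\mu_\sigma .
\]
If $q$ splits in $K$ and $a_q(g)\ne0$, then $\deg\mu_\sigma$ is a square in all these $\Q_m$, and hence in $\Q$. Since $a_q(g)\ne0$ for almost all $q$ \cite{Ser}, the character $\delta$ is trivial on $G_K$. Complex conjugation $\iota$ sends $\zeta$ to $1/\zeta$, so ${}^\iota E\simeq E/H$ and $\delta(\iota)=r$. Thus $K\ne\Q$, and $\delta$ has kernel $G_K$ and image $\{1,r\}$.

We now follow Elkies \cite{Elk}. For each prime $m$, the curves isogenous to $E$, taken up to isogenies of degree prime to $m$, are the vertices of a tree $\mathcal T_m$. A curve isogenous to $E$ is determined by its vertices in all these trees. The group $G_\Q$ acts on $\mathcal T_m$ with finite orbits, so it stabilizes a vertex or an edge. An element $\sigma$ moves each vertex by a distance congruent to $v_m(\delta(\sigma))$ modulo $2$.

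For $m\ne r$ there is therefore a fixed vertex, and for all but finitely many $m$ we can take it to be the vertex of $E$. In $\mathcal T_r$ there is a stable edge, which is reversed exactly by the elements outside $G_K$. An automorphism of a tree reverses at most one edge, and $\iota$ reverses $\{E,E/H\}$. So this is the stable edge.

Choose an isogeny $E\to E'$ of degree prime to $r$ such that $E'$ lies at a fixed vertex of $\mathcal T_m$ for every $m\ne r$. Let $H'$ be the image of $H$. The isomorphism class of $(E',H')$ is fixed by $G_K$, so its parameter $t'$ lies in $K$.

We claim that $t'$ is a unit. Since $J_r(\zeta)$ is integral, all these curves have good reduction everywhere over some number field. By \eqref{eq:integral}, $t'$ is a unit away from $r$. At a prime $v$ above $r$, the isogenies $E\to E'$ and $E/H\to E'/H'$ are \'etale, so they preserve N\'eron differentials up to units. Then \eqref{eq:unit} gives $v(t')=v(\zeta)=0$, as claimed. Finally $t'\ne\pm1$, because $E'$ has no CM. Hence $K$ has a unit other than $\pm1$.
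\end{proof}

\section{Application to \eqref{eq:main} and related equations}

The two equations of Theorem A are instances of
\begin{equation}\label{eq:ab}
ax^2+by^{2r}=z^p,\qquad r\in\{2,3\},
\end{equation}
where $a,b\ge1$ and $ab$ is square-free. We assume $ab\notin\{1,3\}$ and put $K=\Q(\sqrt{-ab})$.

Let $(x,y,z)$ be a non-trivial primitive solution, with $p$ large. Then $z>1$, and $ax$, $by$, $z$ are pairwise coprime because $ab$ is square-free. Put $\alpha=by^r+x\sqrt{-ab}$ and $\beta=\bar\alpha$, so that
\[
\alpha+\beta=2by^r,\qquad\alpha\beta=bz^p.
\]
Let $t$ and $E$ be given by \eqref{eq:frey} with $c=2b$ and $w=y$. For equation \eqref{eq:main}, this is the curve of \cite{PT,GPV} up to conjugation and twist. It is semistable outside $6ab$, and there the valuations of its minimal discriminant are multiples of $p$.

The valuations of $t$ are as follows.
\begin{itemize}
\item At primes not dividing $z$ they vanish, because the primes dividing $b$ ramify in $K$.
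\item An odd prime $q\mid z$ splits in $K$, and the two valuations above it are $\pm pv_q(z)$.
\item If $z$ is even, then $ab\equiv7\pmod8$, so $(2)=\id p_2\bar{\id p}_2$. Since $v_2(\alpha+\beta)=1$, the two valuations above $2$ are $\pm(pv_2(z)-2)$.
\end{itemize}
Let $h$ be the class number of $K$. We conclude that $t^h\in\gamma(K^\times)^p$. Here $\gamma=1$ if $z$ is odd, and $\gamma$ is a fixed generator of one of the two ideals $(\id p_2/\bar{\id p}_2)^{\pm2h}$ if $z$ is even.

The next lemma is the standard outcome of the modular method. Explicit levels for the two equations of Theorem A are given in \cite{PT}.

\begin{lemma}\label{lem:level}
For large $p$, the curve $E$ is congruent modulo $p$ to a newform of weight two without CM, taken from a finite set that depends only on $a$, $b$ and $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:integral} and the list above, $j(E)$ is not integral, so $E$ has no CM. It is $r$-isogenous to its conjugate over $K(\sqrt{-r})$. Since $r$ is not a square, $E$ is not geometrically isogenous to a curve over $\Q$. For such $\Q$-curves over an imaginary quadratic field, Le Fourn \cite{LF}, extending \cite{Ell}, proved that the projective representation $G_\Q\to\PGL_2(\F_p)$ is surjective once $p\nmid r$ exceeds a bound depending only on $K$.

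The $2$-cocycle of the $\Q$-curve $E$ factors through $\Gal(K(\sqrt{-r})/\Q)$ and takes values in $\{\pm1,\pm r\}$, so there are finitely many possibilities for it. Choosing a splitting of each as in \cite[\S6]{Rib04}, we get a finite order character $\chi$ of $G_K$, from a finite set, such that $\rho_{E,p}\otimes\chi$ extends to an odd representation of $G_\Q$. For large $p$, its reduction is irreducible and finite at $p$. Away from $p$ it ramifies only in a fixed finite set of primes, with bounded conductor exponents. By Serre's conjecture \cite{KW}, it comes from a newform of weight two and bounded level. That form has no CM, because the projective image is not solvable.
\end{proof}

Suppose now that \eqref{eq:ab} has non-trivial primitive solutions for a set of primes of positive upper density, and choose one solution for each of these primes. After passing to a subset of positive upper density, we may assume that the parity of $z$, the element $\gamma$ and the form $g$ of Lemma~\ref{lem:level} do not depend on $p$.

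\subsection{The case $z$ odd:}
Here $\gamma=1$. Theorem~\ref{thm:test} with $J=J_r$ shows that the hypotheses of Lemma~\ref{lem:roots} hold. This contradicts $ab\notin\{1,3\}$.

\subsection{The case $z$ even and $r=2$:}
Theorem~\ref{thm:test} with $J=J_2$ gives a number $\tau$ with $|v(\tau)|=2v(2)$ for every valuation $v$ above $2$. By \eqref{eq:integral}, $J_2(\tau)$ is integral there, so $A_g$ has potentially good reduction at $2$. On the other hand, at the prime of $K$ where $t$ has valuation $2-pv_2(z)$, the valuation of $j(E)$ is $8-pv_2(z)$. This is negative and prime to $p$, contrary to Lemma~\ref{lem:inertia}.

\subsection{The case $z$ even and $r=3$:}
Now $J_3(\tau)$ is not integral at $2$, so the previous argument fails for $E$. For $(a,b)=(1,7)$, for instance, the identity $3^2+7=2^4$ gives a possible $\tau$. We use instead the second Frey curve of \cite{BC,GPV}, which for \eqref{eq:ab} reads
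\[
\widetilde E:\ Y^2=X^3+3aby^2X+2a^2bx .
\]
Its discriminant is $-1728a^3b^2z^p$, it is semistable outside $6ab$, and
\[
j(\widetilde E)=\frac{1728\,by^6}{z^p}=\widetilde J(t),\qquad\text{where }\ \widetilde J(T)=432\,(2-T-T^{-1}).
\]
For $p>163$ the module $\widetilde E[p]$ is irreducible \cite{Maz}. By modularity and level lowering, $\widetilde E$ is congruent modulo $p$ to one of finitely many newforms of weight two. We may assume that it is always the same form $\tilde g$.

The number $v_2(j(\widetilde E))=6-pv_2(z)$ is negative and prime to $p$. By Lemma~\ref{lem:inertia}, $A_{\tilde g}$ does not have potentially good reduction at $2$. In particular $\tilde g$ has no CM. So Theorem~\ref{thm:test} applies to $\tilde g$, $\widetilde J$ and the curves $\widetilde E/K$. It gives $\tau$ with $|v(\tau)|=2v(2)$ for every $v$ above $2$. Since $2^4\mid432$, the number $\widetilde J(\tau)$ is integral there. Hence $A_{\tilde g}$ does have potentially good reduction at $2$, a contradiction.

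The three cases together prove the following.

\begin{thm}\label{thm:ab}
Let $r\in\{2,3\}$, and let $a,b\ge1$ with $ab$ square-free and different from $1$ and $3$. For almost all primes $p$, the equation $ax^2+by^{2r}=z^p$ has no non-trivial primitive solution.
\end{thm}

Theorem A follows for $d\ne1,3$ on taking $(a,b,r)=(1,d,3)$ and $(d,1,2)$. For $d=1,3$, neither equation has a non-trivial primitive solution for large $p$, by \cite{BC,Kou,Ell,DJ}.

\subsection{The signatures $(p,p,2)$ and $(p,p,3)$:}
Suppose that $Ax^p+By^p=Cz^r$ has a solution with $\gcd(x,y)=1$ and $|xy|>1$, for a set of primes of positive upper density. Let $E/\Q$ be the curve \eqref{eq:frey} with $(\alpha,\beta,c,w)=(Ax^p,By^p,C,z)$. It is semistable outside $6ABC$, and there the valuations of its minimal discriminant are multiples of $p$. For large $p$ it has no CM, by \eqref{eq:integral} at a prime dividing $xy$.

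Lemos \cite{Lem} proved that a curve over $\Q$ without CM and with a non-trivial rational cyclic isogeny has surjective representation modulo every $p>37$. By modularity and level lowering, we may therefore assume that all our curves are congruent to one newform $g$, without CM and with trivial Nebentypus. Theorem~\ref{thm:test} applies with $K=\Q$, $h=1$, $\gamma=-A/B$ and $J=J_r$. It gives $\tau=\gamma\zeta$, with $\zeta$ a root of unity.

If $A=\pm B$, then $\tau$ is a root of unity, contrary to Lemma~\ref{lem:roots}.

Otherwise let $q$ be the prime in the statement of Theorem B, and take $\zeta$ of order prime to $q$. As $q\mid C$, we have $q\nmid xy$. Thus $j(E)$ is integral at $q$, and $v_q(\Delta)$ equals $3v_q(C)$ if $r=2$, and $8v_q(C)$ if $r=3$. Since $q\ge5$ and $r\nmid v_q(C)$, inertia at $q$ acts on $E[p]$ through a subgroup of $\SL_2(\F_p)$ of order $4$ or $3$ respectively. Such a subgroup is not scalar, so the projectivization of $\rho_{g,\id p}$ ramifies at $q$.

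There is a prime $\id q\mid q$ of $\Q(\zeta)$ at which $1-\tau$ is a unit. If there were not, both $\zeta$ and $\zeta^{-1}$ would be congruent to $1/\gamma$ at every prime above $q$. This would force $\zeta=\pm1$ and $q\mid A^2-B^2$. The curve \eqref{eq:frey} with $(\alpha,\beta,c,w)=(-\tau,1,1-\tau,1)$ has invariant $J_r(\tau)$ and good reduction at $\id q$. Since $q$ is unramified in $\Q(\zeta)$, Remark~\ref{rem:proj} shows that the projectivization of $\rho_{g,\id p}$ is unramified at $q$. This contradiction proves Theorem B.

\end{document}
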